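# Boundary conditions close the Brillouin zone: a bulk–edge formula for elliptic operators of any order in any even dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bal recently computed the edge index of an elliptic operator on a half-plane for differential boundary conditions that are admissible and whose edge spectrum escapes the gap. His bulk term is the rotation of a path of Cauchy data. We prove a formula whose bulk term is the Berry curvature integral, and whose boundary term depends only on the principal symbol and the boundary condition. It holds for all elliptic boundary conditions in every even dimension. In dimension two we treat every differential boundary condition, with no ellipticity, admissibility or escape hypothesis. For an $N\times N$ operator of order $p$, the index then exists at all but at most $pN/2$ energies of the gap. This bound is sharp, and we compute the index at every other energy. We also give the direct proof of an interface identity that Bal left open.

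## 1. Introduction

### Setting

On $\mathbb R^{2n-1}_x\times(0,\infty)_y$ consider
$$H=\sum_{k=0}^p a_k(y,D_x)D_y^k,\qquad D=-i\partial,$$
acting on $\mathbb C^N$-valued functions. Each $a_k(y,\xi)$ is a polynomial of degree at most $p-k$ in $\xi$, smooth in $y\ge0$, and independent of $y$ for $y\ge y_0>0$. We assume:

- $H$ is formally self-adjoint;
- its principal symbol $\sigma(y,\xi,\zeta)$ is invertible for $(\xi,\zeta)\neq0$;
- the bulk symbol $h(\xi,\zeta)=\sum a_k(y_0,\xi)\zeta^k$ has no eigenvalue in an open interval $\Delta$.

For $n=1$ these are the hypotheses of [B1] for $x$-independent operators.

Let $H(\xi)$ be the fibre operator and $\gamma u=(D_y^ju)_{j<p}$. Inner products are conjugate-linear in the first slot. Integration by parts on $(y,\infty)$ gives
$$\langle v,H(\xi)u\rangle-\langle H(\xi)v,u\rangle=i\langle\gamma v(y),A(y,\xi)\gamma u(y)\rangle. \tag{1}$$
The Hermitian matrix $A$ has blocks $A_{jl}=0$ for $j+l\ge p$. Otherwise $A_{jl}=a_{j+l+1}$ plus terms of degree at most $p-2-j-l$ in $\xi$ that contain $y$-derivatives of the coefficients [B1, Prop. 3.1]. It has signature $(\kappa,\kappa)$, where $\kappa=pN/2$ (see §2). A *Lagrangian* is an isotropic subspace of dimension $\kappa$.

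A *termination* is a continuous field $L(\xi)$ of Lagrangians of $A(0,\xi)$. It is *differential* if it is the kernel of a $\kappa\times2\kappa$ polynomial matrix. Let $H_L(\xi)$ be $H(\xi)$ on $\{u\in H^p(\mathbb R_+):\gamma u(0)\in L(\xi)\}$.

Call $E\in\Delta$ *regular* if some open interval $J$ with $E\in J\subset\Delta$ misses the spectrum of $H_L(\xi)$ for all large $|\xi|$. Let $\varphi$ increase from $0$ to $1$ inside $J$. The *edge index* is
$$\mathcal I(E)=\operatorname{wind}\big(\xi\mapsto e^{2\pi i\varphi(H_L(\xi))}\big),\qquad \operatorname{wind}(u)=\frac{(n-1)!}{(2n-1)!\,(2\pi i)^n}\int\operatorname{tr}(u^{-1}du)^{2n-1}.$$
As usual, wind is extended by homotopy to norm-continuous maps with $u-1$ compact. The index does not depend on $\varphi$. For $n=1$ it is the spectral flow through $E$, and for differential $L$ it is $2\pi$ times the edge current [B1, Thms. 4.15, 5.4].

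For an invertible Hermitian matrix function $q$, let $P(q)$ be its positive spectral projection. Put
$$\operatorname{ch}(q)=\frac1{n!}\Big(\frac i{2\pi}\Big)^n\operatorname{tr}\big(P(q)\,(dP(q))^{2n}\big),\qquad \operatorname{Ch}(h)=\int_{\mathbb R^{2n}}\operatorname{ch}(h-E),$$
with orientation $d\xi\,d\zeta$. The integral converges absolutely, because $P(h-E)$ is smooth on the radial compactification. It is independent of $E\in\Delta$ and is in general not an integer.

We compactify tangential momentum to the closed unit ball $B\subset\mathbb R^{2n-1}$, with boundary $S$, by
$$\xi=\omega/\epsilon,\qquad \epsilon=1-|\omega|^2 .$$
Let $\Theta_t=\operatorname{diag}(1,t,\dots,t^{p-1})\otimes1_N$. For $\omega\in S$, let $V^\pm(\omega)$ be the Cauchy data of the solutions of $\sigma(0,\omega,D_y)\psi=0$ that decay as $y\to\pm\infty$.

We call $L$ *elliptic* if $\Theta_\epsilon L(\omega/\epsilon)$ extends continuously to $B$ and its boundary value $L^\downarrow(\omega)$ is transverse to $V^+(\omega)$. This includes all differential and classical pseudodifferential conditions of Shapiro–Lopatinski type.

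### Previous results

For $n=1$ and differential $L$, Bal [B1, Thm. 5.13] proves
$$\mathcal I=\mathcal R-\mathcal R_L+\eta(L_\infty,\Lambda^\Phi(+))-\eta(L_\infty,\Lambda^\Phi(-)).$$
He assumes *escape*, which means that every $E\in\Delta$ is regular, and *admissibility*, a transversality condition at $\xi=\pm\infty$. His Proposition 5.11 drops admissibility by regularizing the $\eta$-terms, but keeps escape.

The term $\mathcal R$ is the rotation of the Cauchy data of decaying solutions, and the endpoints $\Lambda^\Phi(\pm)$ may depend on lower-order terms. The link to Chern numbers is made only for interfaces, by importing the theorem of [QB]. A direct proof of that link is stated as open after [B1, Thm. 7.8].

Kellendonk and Stoiber [KS] compare two Hamiltonians, or two boundary conditions, in any dimension and with disorder. They obtain an absolute correspondence under an affiliation condition that makes the bulk invariant an integer. Bal [B2] expresses the index of a smooth planar interface, possibly magnetic, through Chern integrals; no boundary condition occurs there. Particular models are analysed in [TDV, JT, GT]. For first-order self-adjoint boundary problems on compact manifolds there are the index theorems of Prokhorova [P1] and Ivanov [I1].

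### New results

In §2 we construct, from $\sigma$ and $L$, an explicit stable trivialization $\Psi$ of $\operatorname{Ran}P(\sigma)$ over the sphere at infinite momentum. It defines a real number $\beta(\sigma,L)$. When $\sigma$ is independent of $y$, this number is the Chern–Simons integral of the Berry connection in that trivialization.

**Theorem A.** *For all $n,p,N$ and every elliptic termination $L$, every $E\in\Delta$ is regular and*
$$\boxed{\ \mathcal I=\operatorname{Ch}(h)-\beta(\sigma,L).\ }$$

**Theorem B.** *Let $n=1$ and let $L$ be any differential termination. The limits $L^\downarrow(\pm1)$ exist. Put $m_\pm=\dim\big(L^\downarrow(\pm1)\cap V^+(\pm1)\big)$.*

1. *We have $m_++m_-\le\kappa$. There are thresholds $e^\pm_1,\dots,e^\pm_{m_\pm}\in[-\infty,\infty]$ such that $E\in\Delta$ is regular if and only if it is not a threshold. They are determined by $L$ and finitely many derivatives of the coefficients at $y=0$.*
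2. *At every regular $E$,*
$$\boxed{\ \mathcal I(E)=\operatorname{Ch}(h)-\beta(\sigma,L)-\#\{j:e_j^+<E\}+\#\{j:e_j^-<E\}.\ }$$
3. *For every $H$, any $\kappa$ real numbers are the thresholds of some differential termination.*

Theorem B covers every termination in Bal's theorem and all the differential terminations it excludes. Theorem C in §7 gives the direct proof he asked for. We work throughout with operators invariant along the boundary, and we do not extend Theorem B to $n\ge2$.

The idea that an elliptic boundary condition trivializes a symbol is due to Atiyah and Bott [AB], for the ordinary Fredholm index. Here the self-adjoint version, at arbitrary order, comes from the factorization (2) below.

## 2. The boundary term

### Linear algebra

Let $g(s)=\sum_{k\le p}g_ks^k$ have Hermitian $N\times N$ coefficients, with $g_p$ invertible. Set $g_k=0$ for $k>p$. On vectors $w=(w_0,\dots,w_{p-1})$ define
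$$A_g=(g_{j+l+1})_{0\le j,l<p},\qquad Mw=\Big(w_1,\dots,w_{p-1},-g_p^{-1}\sum_{k<p}g_kw_k\Big),\qquad \ell(s)=A_g(s-M).$$
This is the standard Hermitian linearization [GLR]. The eigenvalues of $M$ are the zeros of $\det g$. Put $\iota_sc=(c,sc,\dots,s^{p-1}c)$.

**Lemma 1.** *Let $s$ be real.*

(a) *The matrix $\ell(s)$ is Hermitian, and $\mathbb C^{pN}=\iota_s\mathbb C^N\oplus\{w_0=0\}$ is an $\ell(s)$-orthogonal splitting. The form is $g(s)$ on the first summand and is nondegenerate on the second.*

(b) *Suppose $\det g$ has no real zero. Let $\Pi^\pm$ be the Riesz projections of $M$ for $\pm\operatorname{Im}z>0$, with ranges $V_g^\pm$. Then $V_g^\pm$ are Lagrangian for $A_g$ and for every $\ell(s)$.*

(c) *Suppose also that $T$ is a $\kappa\times2\kappa$ matrix whose kernel is an $A_g$-Lagrangian transverse to $V_g^+$. Put $M^+=M\Pi^+$. Then the kernel of $T(s-M^+)$ is an $\ell(s)$-Lagrangian transverse to $V_g^+$.*

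*Proof.* (a) Multiplying out gives
$$A_gM=(-g_0)\oplus(g_{j+l})_{1\le j,l<p},\qquad \ell(s)\iota_sc=(g(s)c,0,\dots,0).$$
On $\{w_0=0\}$ the form has blocks $sg_{j+l+1}-g_{j+l}$. They vanish for $j+l>p$ and equal $-g_p$ for $j+l=p$, so this form is nondegenerate.

(b) From $A_gM=M^*A_g$ we get $(\Pi^+)^*A_g=A_g\Pi^-$. So the complementary spaces $V_g^\pm$ are isotropic for the nondegenerate form $A_g$, and both have dimension $pN/2$. Being $M$-invariant, they are also isotropic for $\ell(s)$.

(c) The same relation gives $(M^+)^*A_g=A_gM\Pi^-$, and hence
$$(s-M^+)^*A_g(s-M^+)=A_g(s-M\Pi^-)(s-M\Pi^+)=s\,\ell(s). \tag{2}$$
On $V_g^+$ the map $T(s-M^+)$ equals $T(s-M)$, which is bijective there. So its kernel has dimension $\kappa$, is transverse to $V_g^+$, and is continuous in $s$. It is isotropic by (2) for $s\ne0$, and by continuity at $s=0$. ∎

**Lemma 2.** *Let $q$ be an invertible Hermitian matrix and $P=P(q)$. Let $F:\mathbb C^\kappa\to\mathbb C^{2\kappa}$ have $q$-Lagrangian range, and let $T:\mathbb C^{2\kappa}\to\mathbb C^\kappa$ have $q$-Lagrangian kernel. Then $PF$ is a frame of $\operatorname{Ran}P$, and $T$ is bijective on $\operatorname{Ran}P$. If the two Lagrangians are transverse, then $T[\tau P+(1-\tau)(1-P)]F$ is invertible for all $\tau\in[0,1]$.*

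*Proof.* A Lagrangian meets a definite subspace only in $0$, which gives the first two claims. For $0\ne w\in\operatorname{Ran}F$, the value of $q$ on $\tau Pw+(1-\tau)(1-P)w$ is $(2\tau-1)\langle Pw,qPw\rangle$. This is nonzero for $\tau\neq\frac12$, so that vector is not in $\ker T$. The case $\tau=\frac12$ is transversality. ∎

We also use Bal's triangular congruence [B1, Lemmas 3.7–3.8]. Let Hermitian block matrices $A',A''$ vanish for $j+l\ge p$ and have the same invertible blocks for $j+l=p-1$. Then $A''^{-1}A'-1$ is strictly lower triangular and $A''$-self-adjoint. So the finite binomial series
$$\Phi=(A''^{-1}A')^{-1/2}\quad\text{satisfies}\quad\Phi^*A'\Phi=A''. \tag{3}$$

### Normalization

For $(y,\omega)\in[0,y_0]\times B$ put
$$g(y,\omega,s)=\sigma(y,\omega,s)+\frac y{y_0}\Big[\epsilon^p\big(h(\omega/\epsilon,s/\epsilon)-E\big)-\sigma(y_0,\omega,s)\Big].$$
The bracket is polynomial in $(\omega,s)$, has degree less than $p$ in $s$, and vanishes for $\omega\in S$. Thus $g=\sigma$ when $y=0$ or $\omega\in S$, and $g$ is the rescaled bulk symbol when $y=y_0$.

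The rescaled Green matrix $\hat A=\epsilon^{p-1}\Theta_\epsilon^{-1}A(y,\omega/\epsilon)\Theta_\epsilon^{-1}$ is smooth on $[0,y_0]\times B$. It equals $A_g$ when $y=y_0$ or $\omega\in S$. Let $\Phi$ be given by (3) with $A'=\hat A$ and $A''=A_g$, so that $\Phi=1$ on that set. By Lemma 1(b) and continuity, all these forms have signature $(\kappa,\kappa)$. At $y=0$ put
$$\hat L(\omega)=\Phi^{-1}\Theta_\epsilon L(\omega/\epsilon),$$
which is a Lagrangian of $A_{\sigma(0,\omega,\cdot)}$.

Since $[0,y_0]\times B$ is contractible, the positive and negative spectral subspaces of $A_g$ have continuous coordinates $\alpha_\pm\in\mathbb C^\kappa$ in which the form is $|\alpha_+|^2-|\alpha_-|^2$. Each Lagrangian is a graph $\alpha_+=U\alpha_-$ with $U$ unitary. Write $U_L$ for the unitary of $\hat L$.

Over $[0,y_0]\times B\times\mathbb R$, choose a continuous frame $e$, of rank $r$ say, of the positive spectral subspace of the compression of $\ell$ to $\{w_0=0\}$. By Lemma 1(a), wherever $g$ is invertible, $\iota_s\operatorname{Ran}P(g)\oplus\operatorname{Ran}e$ is a maximal positive subspace for $\ell$. We obtain an isomorphism
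$$\jmath:\operatorname{Ran}P(g)\oplus\mathbb C^r\to\operatorname{Ran}P(\ell),\qquad\jmath(c,v)=P(\ell)(\iota_sc+ev).$$

### Definition of $\beta$

Let $f$ be a frame of $\operatorname{Ran}P(g)\oplus\mathbb C^r$ over a closed oriented $(2n-1)$-dimensional cycle. Let $a$ be the matrix, in this frame, of the connection $P(g)d\oplus d$. Put
$$\operatorname{CS}(f)=\frac1{(n-1)!}\Big(\frac i{2\pi}\Big)^n\int_0^1\Big(\int\operatorname{tr}\big[a\,(\tau\,da+\tau^2a^2)^{n-1}\big]\Big)d\tau .$$
We use two standard facts:
$$\operatorname{CS}(fX)=\operatorname{CS}(f)-\operatorname{wind}(X),\qquad \operatorname{CS}(f|_{\partial C})=\int_C\operatorname{ch}(g)\ \text{ if $f$ is a frame over $C$}. \tag{4}$$
By the first, CS is homotopy invariant. It is therefore real, and it extends to continuous frames by smoothing.

Let $L$ be elliptic and set $y=0$. Choose a continuous $\kappa\times2\kappa$ matrix $T(\omega)$ with kernel $\hat L(\omega)$. Extend $M^+$ from $S$ to $B$ homogeneously of degree one. Define
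$$\boxed{\ \Psi(\omega,s)=T(\omega)\,\big(s-M^+(\omega)\big)\,\jmath\ :\ \operatorname{Ran}P(\sigma)\oplus\mathbb C^r\to\mathbb C^\kappa.\ }$$

By Lemmas 1(c) and 2, $\Psi$ is invertible on $S\times\mathbb R$. As $s\to\pm\infty$ we have $P(\ell)\to P(\pm A_g)$ and $T(s-M^+)/s\to T$, uniformly on $B$. So $\Psi$ is also invertible for $|s|\ge R$ when $R$ is large. Hence $\Psi^{-1}$ is a frame over the topological sphere $\Sigma_R=\partial(B\times[-R,R])$. Set
$$\beta(\sigma,L)=\operatorname{CS}(\Psi^{-1})+\int_{[0,y_0]\times S^{2n-1}}\operatorname{ch}(\sigma), \tag{5}$$
with the product orientation. The last integral vanishes if $\sigma$ is independent of $y$. It is of the same kind as the cylinder term in [B2].

The definition is independent of all choices:

- It is independent of $R$ by (4), because $\operatorname{ch}(\sigma(0,\cdot))=0$ on $\mathbb R^{2n}\setminus0$ by homogeneity.
- Two choices of $T$, or of $e$, are homotopic.
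- For fixed $L$, it is independent of the lower-order terms of $H$. If $L$ is Lagrangian for two Green matrices belonging to the same $\sigma$, it is Lagrangian for their convex combinations. These give a homotopy of $\hat L$ that is fixed on $S$.

Finally, suppose that $n=1$ and that $\hat L$ extends continuously to $B$, but $L$ is not necessarily elliptic. The termination $L^\delta$ with unitary $e^{-i\delta}U_L$ is elliptic for all small $\delta>0$. We put $\beta(\sigma,L)=\beta(\sigma,L^\delta)$. By homotopy this is independent of small $\delta$, and it agrees with (5) for elliptic $L$.

## 3. Decaying solutions at large momentum

**Lemma 3.** *Fix $k\ge1$ and $\omega_0\in S$. For $(\omega,\lambda)$ near $(\omega_0,0)$ in $B\times\mathbb R$, there is a $\kappa$-plane $\Lambda_k(y,\omega,\lambda)$, smooth up to $S$, with the following properties.*

- *The data $\Theta_\epsilon\gamma\psi(y)$ of the decaying solutions of $(\epsilon^pH(\xi)-\lambda)\psi=0$ form a $\kappa$-plane within $O(\epsilon^k)$ of $\Lambda_k$, uniformly.*
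- *For $\omega\in S$, $\Lambda_k=V^+_{\sigma(y,\omega,\cdot)-\lambda}$.*
- *At $y=0$, $\Lambda_k$ involves only finitely many derivatives of the coefficients at $y=0$.*

*Proof.* We use the classical block diagonalization [W]. The vector $w=\Theta_\epsilon\gamma\psi$ solves $\epsilon w'=i\mathcal Mw$. The companion matrix $\mathcal M(y,\omega,\lambda)$ is smooth and is constant for $y\ge y_0$. For $\omega\in S$ it is that of $\sigma-\lambda$. So near $(\omega_0,0)$ it has $\kappa$ eigenvalues in each open half-plane.

Transport frames of its two spectral subspaces in $y$ by Kato's equation $f'=[\Pi',\Pi]f$, with $\Pi$ the Riesz projection. Orthonormalize them for the Lyapunov norms $\int_0^\infty|e^{\pm it\mathcal M}w|^2dt$. These frames are constant for $y\ge y_0$. In them the system reads
$$\epsilon w'=\big(\mathcal B+O(\epsilon)\big)w,\qquad \mathcal B=\operatorname{diag}(\mathcal B_1,\mathcal B_2),\quad\operatorname{Re}\mathcal B_1\le-2c,\quad\operatorname{Re}\mathcal B_2\ge2c,$$
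with $c>0$. The error is smooth and vanishes for $y\ge y_0$.

Suppose the off-diagonal part is $\epsilon^jO_j$, with $j\ge1$. Solve $[\mathcal B,Y]=-O_j$ for an off-diagonal $Y$, which is possible because $\mathcal B_1$ and $\mathcal B_2$ have disjoint spectra. The substitution $w=(1+\epsilon^jY)\tilde w$ makes the off-diagonal part $\epsilon^{j+1}$ times a smooth matrix. It changes nothing for $y\ge y_0$.

After finitely many steps, the off-diagonal blocks are bounded by $C\epsilon^k$, and the diagonal blocks have real parts $\le-c$ and $\ge c$. Put $\rho=C\epsilon^k/c\le1$ and $\phi=|w_2|^2-\rho^2|w_1|^2$. Then
$$\epsilon\phi'\ge2c\big(|w_2|^2+\rho^2|w_1|^2\big)-4C\epsilon^k|w_1||w_2|\ge0 .$$
A solution decays exactly when $w_2(y_0)=0$. In that case $\phi\le0$ on $[0,y_0]$, that is, $|w_2|\le\rho|w_1|$. Take $\Lambda_k=\{w_2=0\}$. At $y=0$, each step uses only finitely many derivatives of $\mathcal M$ at $y=0$. ∎

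For $E\in\Delta$, let $\Lambda(y,\xi,E)$ be the Cauchy data at height $y$ of the decaying solutions of $(H(\xi)-E)\psi=0$. This space is continuous in its arguments. It has dimension $\kappa$ by Lemma 1(b) at $y_0$, and it is Lagrangian by (1).

Put $\hat\Lambda=\Phi^{-1}\Theta_\epsilon\Lambda$. By Lemma 3 with $\lambda=\epsilon^pE$, this field of $A_g$-Lagrangians extends continuously to $[0,y_0]\times B\times\Delta$, and
$$\hat\Lambda=V_g^+\qquad\text{when }y=y_0\text{ or }\omega\in S. \tag{6}$$
Let $U_\Lambda$ be its unitary. At $y=0$ put
$$W=U_L^{-1}U_\Lambda,\qquad\text{so that}\quad \ker(W-1)\cong\hat L\cap\hat\Lambda .$$

## 4. The edge index is a degree

Let $W$ be a continuous unitary matrix function on a closed $(2n-1)$-ball $B'$, with $1\notin\operatorname{spec}W$ on $\partial B'$. Then $Y_W(\omega,\tau)=\tau W(\omega)-(1-\tau)$ is invertible on $\partial(B'\times[0,1])$. Define
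$$\deg W=-\operatorname{wind}(Y_W).$$
This is homotopy invariant. It is unchanged if the ball is shrunk across a region where $1\notin\operatorname{spec}W$.

If $W=-1$ on $\partial B'$, then $\deg W=\operatorname{wind}(W)$. Indeed $Y_W=-1$ off the face $\tau=1$, and that face has reversed orientation because $\dim B'$ is odd.

For $n=1$ and $B'=[a,b]$, homotopy invariance then gives
$$\deg W=\sum_j\Big(\Big\lfloor\frac{\theta_j(b)}{2\pi}\Big\rfloor-\Big\lfloor\frac{\theta_j(a)}{2\pi}\Big\rfloor\Big), \tag{7}$$
where the $\theta_j$ are continuous eigenphases of $W$.

The next statement is a "spectral flow equals Maslov index" theorem. For $n=1$ see [B1, Thm. 5.4], and for families see [I2, P2]. We prove the version we need, with its sign.

**Proposition 4.** *Let $L$ be any termination. The operators $H_L(\xi)$ are self-adjoint and norm-resolvent continuous, with discrete spectrum in $\Delta$. A point $E\in\Delta$ is in the spectrum exactly when $1\in\operatorname{spec}W$. If $E$ is regular, then $\mathcal I(E)=\deg W$ on every large ball $|\xi|\le R_0$.*

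*Proof.* Composing our coordinates with $\epsilon^{(1-p)/2}\Phi^{-1}\Theta_\epsilon$ gives coordinates $\alpha_\pm$ of $\gamma u(0)$ in which $A(0,\xi)$ is $|\alpha_+|^2-|\alpha_-|^2$. Put
$$b_0=U_\Lambda^{-1}\alpha_+-\alpha_-,\qquad b_1=U_\Lambda^{-1}\alpha_++\alpha_- .$$
The Green form is $\operatorname{Re}\langle b_0,b_1\rangle$. We have $\Lambda=\{b_0=0\}$ and $L=\{b_0=(1-W)v,\ b_1=(1+W)v: v\in\mathbb C^\kappa\}$.

The map $H(\xi)-E:H^p\to L^2$ is onto: solve on $(y_0,\infty)$ by Fourier transform, and continue the solution to $[0,y_0]$. Also $b_1$ is bijective on its kernel. So $u\mapsto(f,b_1)$, with $f=(H(\xi)-E)u$, has a bounded inverse
$$u=Gf+Kb_1,$$
which is norm-continuous in $\xi$. The operator $K$ is injective. By (1), $G=G^*$ on $L^2$ and $K^*f=\frac i2b_0$. The graph of $H_L(\xi)-E$ therefore consists of the pairs $(u,f)$ with
$$u=Gf+K(1+W)v,\qquad K^*f=\tfrac i2(1-W)v,\qquad v\in\mathbb C^\kappa. \tag{8}$$

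Now consider (8) for any bounded $G=G^*$, injective $K$ and unitary $W$. It implies that $\langle f,u\rangle$ is real, so $\|u\pm if\|^2=\|u\|^2+\|f\|^2$. The two maps
$$(f,v)\mapsto\big((G\pm i)f+K(1+W)v,\ K^*f-\tfrac i2(1-W)v\big)$$
are Fredholm of index zero on $L^2\oplus\mathbb C^\kappa$. A kernel element has $u=f=0$, hence $(1\pm W)v=0$ and $v=0$. So both maps are invertible. It follows that
$$Z:u-if\mapsto u+if$$
is a unitary on $L^2$ that depends norm-continuously on $(G,K,W)$.

Its fixed vectors correspond to $f=0$, so $\ker(Z-1)\cong\ker(W-1)$. It agrees with $(G+i)(G-i)^{-1}$ on the subspace $(G-i)\ker K^*$ of finite codimension. So its essential spectrum stays away from $1$, at a distance controlled by $\|G\|$.

For the actual triple, $Z$ is the Cayley transform $e^{2i\arctan(H_L(\xi)-E)}$. This proves all claims but the last.

For the last claim, deform the triple to $\big((1-\tau)G,\ K(2K^*K)^{-\tau/2},\ W\big)$, $0\le\tau\le1$, obtaining unitaries $Z_\tau$. At $\tau=1$ the second entry is $I/\sqrt2$ with $I$ an isometry, and (8) gives
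$$Z_1=IWI^*-(1-II^*).$$
By compactness, a small arc around $1$ misses the essential spectrum of all $Z_\tau(\xi)$ with $|\xi|\le R_0$, and misses their whole spectrum when $|\xi|=R_0$.

Choose $\varphi$ steep, with $\varphi=\frac12$ only at $E$. Define $\chi:S^1\to S^1$ by $\chi(e^{2i\arctan(x-E)})=e^{2\pi i\varphi(x)}$, so that $\chi=1$ off this arc. Then $\chi(Z_\tau)$ is a homotopy, equal to $1$ on $|\xi|=R_0$, from $e^{2\pi i\varphi(H_L)}$ to $I\chi(W)I^*+1-II^*$.

Contracting $I(\xi)$ to $I(0)$ gives $\mathcal I(E)=\operatorname{wind}\chi(W)=\deg(-\chi(W))$. Finally, $-\chi$ is homotopic to the identity through circle maps for which $1$ is the only preimage of $1$. Hence $\deg(-\chi(W))=\deg W$. ∎

## 5. Proof of Theorem A

**Proposition 5.** *If $L$ is elliptic, then $\deg W=\operatorname{Ch}(h)-\beta(\sigma,L)$, the degree being taken on $B$.*

*Proof.* In the coordinates $\alpha_\pm$ take $T=(U_L^{-1},-1)$. Let $F=\binom{U_\Lambda}{1}$, which is a frame of $\hat\Lambda$ over $[0,y_0]\times B$.

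*Step 1: the decaying solutions trivialize the bulk bundle.* Consider the chain
$$C_R=\{y_0\}\times B\times[-R,R]\ -\ [0,y_0]\times\Sigma_R,\qquad\partial C_R=\{0\}\times\Sigma_R .$$
For large $R$, $g$ is invertible on $C_R$.

Where $y=y_0$ or $\omega\in S$, the range of $F$ is $\ell(s)$-Lagrangian by (6) and Lemma 1(b). So $P(\ell)F$ is a frame of $\operatorname{Ran}P(\ell)$ there, by Lemma 2. The same holds for $|s|\ge R$, since $P(\ell)\to P(\pm A_g)$ uniformly and the range of $F$ is $A_g$-Lagrangian.

Thus $f=\jmath^{-1}P(\ell)F$ is a frame of $\operatorname{Ran}P(g)\oplus\mathbb C^r$ over $C_R$. By (4),
$$\int_{C_R}\operatorname{ch}(g)=\operatorname{CS}(f|_{\partial C_R})=\operatorname{CS}(\Psi^{-1})-\operatorname{wind}(\Psi f). \tag{9}$$

*Step 2: $\operatorname{wind}(\Psi f)=-\deg W$.* At $y=0$ put
$$X(\omega,s,\tau)=T\,\frac{s-M^+}{s-i}\,\big[\tau P(\ell)+(1-\tau)(1-P(\ell))\big]F .$$
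This extends continuously to $s=\pm\infty$, where
$$X(\omega,+\infty,\tau)=Y_W(\omega,\tau),\qquad X(\omega,-\infty,\tau)=Y_W(\omega,1-\tau).$$
We have $\Psi f=(s-i)X(\cdot,\cdot,1)$, and the scalar factor is null-homotopic. Since $X(\cdot,\cdot,1)$ is invertible for $|s|\ge R$, we may compute its winding number on $\partial(B\times[-\infty,\infty])$. On the top and bottom faces it agrees with $Y_W$.

For $\omega\in S$, Lemmas 1 and 2 show that $X$ is invertible on the whole rectangle $(s,\tau)\in[-\infty,\infty]\times[\frac12,1]$. So the side $\tau=1$ can be deformed into the other three sides, with fixed ends and continuously in $\omega$. In order, these three paths are:

- $Y_W(\omega,\tau)$ for $0\le\tau\le\frac12$;
- the loop $s\mapsto\frac12T\frac{s-M}{s-i}F$;
- $Y_W(\omega,\tau)$ for $\frac12\le\tau\le1$.

The loop contracts when $M|_{V^+}$ is deformed linearly to $i$. During this deformation the spectrum stays in the upper half-plane, and $T$ is bijective on $V^+$. Hence $X(\cdot,\cdot,1)$ is homotopic to $Y_W$, as required.

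*Step 3: let $R\to\infty$ in (9).* The map $(\omega,s)\mapsto(\omega/\epsilon,s/\epsilon)$ is an orientation-preserving diffeomorphism of $\operatorname{int}B\times\mathbb R$ onto $\mathbb R^{2n}$. So the face $y=y_0$ contributes $\operatorname{Ch}(h)$ in the limit.

On $[0,y_0]\times S\times[-R,R]$ we have $g=\sigma$. By radial projection, this part contributes $-\int_{[0,y_0]\times S^{2n-1}}\operatorname{ch}(\sigma)$ in the limit.

On the faces $s=\pm R$, the matrix $R^{-p}g$ converges in $C^1$ to $(\pm1)^pa_p(y)$. This depends on one variable only, so these contributions tend to zero.

Comparing with (5) proves the proposition. ∎

If $L$ is elliptic, then $W$ is continuous on $B\times\Delta$, and $1\notin\operatorname{spec}W$ on $S\times\Delta$. So every $E\in\Delta$ is regular, and Propositions 4 and 5 give Theorem A. ∎

## 6. Proof of Theorem B

Here $B=[-1,1]$. Near either endpoint, both $\epsilon$ and $t=1/\xi=\epsilon/\omega$ are smooth coordinates.

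**Step 1: the bound on $m_++m_-$.** The curve $\tilde L(t)=\Theta_tL(1/t)$ is rational. It extends analytically to $t=0$, as one sees by dividing its Plücker coordinates by the lowest power of $t$.

Since $\Theta_\epsilon L=\Theta_\omega\tilde L(t)$, the field $\hat L$ is smooth up to the endpoints, and $L^\downarrow(\pm1)=\Theta_{\pm1}\tilde L(0)$. From $\sigma(0,-1,s)=(-1)^p\sigma(0,1,-s)$ we get $V^+(-1)=\Theta_{-1}V^-(1)$. Therefore
$$m_\pm=\dim\big(\tilde L(0)\cap V^\pm(1)\big).$$
As $V^+(1)\cap V^-(1)=0$, we obtain $m_++m_-\le\kappa$.

**Step 2: expansion at one end.** Fix an endpoint, drop its sign from the notation, and choose the coordinates $\alpha_\pm$ smooth. Lemma 3 with $k=p+1$ gives a smooth matrix function $\mathcal W$ with
$$W(\epsilon,E)=\mathcal W(\epsilon,\epsilon^pE)+O(\epsilon^{p+1}).$$
This holds uniformly for $E$ in bounded subsets of $\mathbb R$, on which $W$ is defined for small $\epsilon$. Moreover $\mathcal W(0,\lambda)=U_L^{-1}U(\lambda)$, where $U(\lambda)$ is the unitary of $V^+_{\sigma-\lambda}$.

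Let $\psi_\lambda$ be the decaying solution of $(\sigma(0,\pm1,D_y)-\lambda)\psi=0$ with data $(U(\lambda)v,v)$. Differentiate in $\lambda$ and use Green's formula, as in [B1, Lemma 5.1]:
$$\|\psi\|^2=\langle\psi,(\sigma-\lambda)\dot\psi\rangle=i\langle Uv,\dot Uv\rangle .$$
Hence $i\mathcal W^*\partial_\lambda\mathcal W=iU^*\dot U>0$ at $(0,0)$.

Let $W_0=\mathcal W(0,0)$. Choose $z_0\ne1$ on the unit circle outside $\operatorname{spec}W_0$, and put
$$c(z)=i\frac{z_0+z}{z_0-z}-i\frac{z_0+1}{z_0-1}.$$
This function is real on the circle, vanishes only at $1$, and increases counterclockwise. At $(0,0)$,
$$-\partial_\lambda\,c(\mathcal W)=2\big((z_0-W_0)^{-1}\big)^*\,(iU^*\dot U)\,(z_0-W_0)^{-1}=:\Gamma>0 .$$
By Taylor's formula, the Hermitian matrix $Q=c(W)$ satisfies
$$Q(\epsilon,E)=Q_0(\epsilon)-\epsilon^pE\,\Gamma+O(\epsilon^{p+1}). \tag{10}$$
Here $Q_0$ is a Hermitian matrix polynomial of degree at most $p$, and $\dim\ker Q_0(0)=m$.

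**Step 3: the thresholds.** By Rellich's theorem [K, Ch. II, Thm. 6.1], the eigenvalues $\mu_j(\epsilon)$ of $\Gamma^{-1/2}Q_0(\epsilon)\Gamma^{-1/2}$ can be chosen analytic. Number them so that $\mu_j(0)=0$ exactly for $j\le m$. Define
$$e_j=\lim_{\epsilon\downarrow0}\epsilon^{-p}\mu_j(\epsilon)\in[-\infty,\infty],\qquad j\le m .$$
By Lemma 3, these depend only on the data stated in part 1. By (10), the eigenvalues of $\Gamma^{-1/2}Q\Gamma^{-1/2}$ are
$$\mu_j(\epsilon)-\epsilon^pE+O(\epsilon^{p+1}). \tag{11}$$

If $E$ is none of the $e_j$, then $Q(\epsilon,E')$ is invertible for all $E'$ near $E$ and all small $\epsilon>0$.

If $E=e_j$, fix a small $\eta>0$. For all small $\epsilon$, the matrices $Q(\epsilon,E\pm\eta)$ have different signatures. So $Q(\epsilon,E')$ is singular for some $E'$ with $|E'-E|<\eta$.

Applying this at both ends and using Proposition 4 proves part 1.

**Step 4: the index.** Let $E$ be regular. At each end, exactly $m$ eigenphases of $W$ tend to $0$ modulo $2\pi$. Their signs are those of the $m$ eigenvalues of $Q$ that tend to zero. By (11) and Sylvester's law of inertia, the number of negative ones is $\nu=\#\{j:e_j<E\}$.

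Fix $\delta>0$ smaller than the distance from $2\pi\mathbb Z$ of all other limiting eigenphases. Apply (7) on $[-b,b]$, with $b$ close to $1$. Adding $\delta$ to all eigenphases raises exactly $\nu_\pm$ of the integer parts at $\pm b$, each by one. Thus
$$\deg(e^{i\delta}W)=\deg W+\nu_+-\nu_- .$$
Now $e^{i\delta}W$ is the relative unitary of $L^\delta$, so its degree is $\operatorname{Ch}(h)-\beta(\sigma,L)$ by Proposition 5. Also $\deg W=\mathcal I(E)$ by Proposition 4. This proves part 2.

**Step 5: sharpness.** Let $e_1,\dots,e_\kappa$ be real, and work at $\omega=1$. By Lemma 3 and polar decomposition, there is a smooth unitary $U_*(\epsilon)$ with $U_\Lambda=U_*+O(\epsilon^{p+1})$ at $E=0$. Take $z_0=-1$ and $\Gamma=\frac i2U^*\dot U$. Define a smooth germ of termination by
$$U_L^{-1}U_*=c^{-1}\big(\epsilon^p\,\Gamma^{1/2}\operatorname{diag}(e_j)\,\Gamma^{1/2}\big).$$
Then $W_0=1$, the matrix $\Gamma$ is that of Step 2, and $\mu_j=\epsilon^pe_j$. It remains to match this germ, up to $O(\epsilon^{p+1})$, by a differential termination.

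The corresponding germ $\tilde L(t)$ is Lagrangian for the polynomial matrix $\tilde A(t)=t^{p-1}\Theta_t^{-1}A(0,1/t)\Theta_t^{-1}$. By (3), a polynomial congruence with polynomial inverse carries $\tilde A(t)$ to $\tilde A(0)$. In an affine chart of the Lagrangians of $\tilde A(0)$, the germ is the graph of a smooth Hermitian matrix function.

Replace that function by its Taylor polynomial of degree $p$, and undo the changes of frame. This gives a rational field $L(\xi)$ that is Lagrangian for real $\xi\neq0$. By the Smith normal form, it is the kernel of a polynomial matrix of rank $\kappa$ at every $\xi$. It is Lagrangian at $\xi=0$ by continuity. This proves part 3. ∎

## 7. Interfaces

Let $H_\pm$ be operators as above on $\pm y\ge0$, with the same $p$ and $N$, a common gap, and the same Green matrix at $y=0$. Join them by continuity of the Cauchy data.

Reflection in $y$, denoted by a check, turns this into the half-space problem for $H_+\oplus\check H_-$ with termination $L_{\rm tr}=\{(w,\Theta_{-1}w)\}$ [B1, Thm. 7.3]. Let $\widetilde W$ be its relative unitary.

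Assume there are smooth paths $\sigma_\pm^\tau$, $0\le\tau\le1$, of elliptic Hermitian principal symbols such that:

- $\sigma^0_\pm=\sigma_\pm(0,\cdot)$ and $\sigma_+^1=\sigma_-^1$;
- $\sigma_+^\tau-\sigma_-^\tau$ is independent of $\zeta$;
- $V^+_{\sigma_+^\tau}\cap V^-_{\sigma_-^\tau}=0$ on $S$.

Constant paths qualify if the principal symbols agree at $y=0$. Let $\mathcal P$ be the path of principal symbols that runs from $\sigma_-(-y_0,\cdot)$ to $\sigma_-^0$, along $\sigma_-^\tau$, back along $\sigma_+^\tau$, and on to $\sigma_+(y_0,\cdot)$.

**Theorem C.** *In every even dimension,*
$$\mathcal I=\deg\widetilde W=\operatorname{Ch}(h_+)-\operatorname{Ch}(h_-)-\int_{\mathcal P\times S^{2n-1}}\operatorname{ch}(\sigma).$$

*Proof.* The Green matrix of $\check H_-$ is $-\Theta_{-1}A\Theta_{-1}$, and its congruence at $y=0$ is $\Theta_{-1}\Phi\Theta_{-1}$. So $\hat L_{\rm tr}=L_{\rm tr}$. Also $V^+_{\check\sigma}=\Theta_{-1}V^-_\sigma$.

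The hypotheses therefore say that $L_{\rm tr}$ is an elliptic termination for each $\sigma_+^\tau\oplus\check\sigma_-^\tau$. Proposition 4 gives the first equality.

Continue this path of pairs of symbols along the diagonal, from $(\sigma^1_+,\sigma^1_+)$ to the pair with both entries $\sigma_+(y_0,\cdot)$. Ellipticity persists because $V^+\cap V^-=0$. The frames $\Psi^{-1}$ can be chosen continuously along the whole path.

At the final pair, apply Proposition 5 to the constant-coefficient symbol $h_+\oplus\check h_+$. Its decaying data are transverse to $L_{\rm tr}$ on all of $B$, so its degree is zero. Its Chern integral is zero because $\zeta\mapsto-\zeta$ reverses orientation. Hence $\operatorname{CS}(\Psi^{-1})=0$ at the final pair.

Now apply (4) along the path. The diagonal part contributes zero, again by reflection. So at the initial pair,
$$\operatorname{CS}(\Psi^{-1})=\int_{[0,1]\times S^{2n-1}}\big(\operatorname{ch}(\sigma_-^\tau)-\operatorname{ch}(\sigma_+^\tau)\big).$$
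The last integral in (5) supplies the two remaining pieces of $\mathcal P$. Proposition 5, with $\operatorname{Ch}(\check h_-)=-\operatorname{Ch}(h_-)$, gives the second equality. ∎

For $n=1$, the hypotheses of [B1, Thm. 7.8] provide such paths by linear interpolation. The right side of Theorem C is the Chern number on the boundary of $\mathcal P\times\overline{\mathbb R^2}$, which is his bulk-difference invariant.

By (7), $\deg\widetilde W$ is his $\widetilde{\mathcal R}+\eta^{\rm reg}(+)-\eta^{\rm reg}(-)$. The choice of coordinates $\alpha_\pm$ does not affect the degree, since $U(2\kappa,2\kappa)$ is connected. The second equality of Theorem C uses neither an operator index nor [QB]. It is therefore the requested direct proof of
$$\widetilde{\mathcal R}+\eta^{\rm reg}(+)-\eta^{\rm reg}(-)=\mathrm{BDI}(H_+,H_-).$$

## 8. Two evaluations of $\beta$

**The Dirac operator.** This known case checks the signs. Take
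$$h=\begin{pmatrix}m&\xi-i\zeta\\ \xi+i\zeta&-m\end{pmatrix},\qquad T=(b,1),\qquad m,b\in\mathbb R\setminus\{0\}.$$
Then $\operatorname{Ch}(h)=-\frac12\operatorname{sgn}m$ and $M=\operatorname{diag}(i\omega,-i\omega)$. The map $\Psi$ is homogeneous, so we evaluate it at $(\omega,s)=(\cos\phi,\sin\phi)$.

The frame $v=(1,e^{i\phi})$ has $\operatorname{CS}(v)=-\frac12$. We find $\Psi v=e^{i\phi}(\sin\phi-ib)$ for $\cos\phi\ge0$, and $\Psi v=b\sin\phi+i$ for $\cos\phi\le0$. This loop has winding number $\frac12(1+\operatorname{sgn}b)$. Hence
$$\beta=\tfrac12\operatorname{sgn}b,\qquad\mathcal I=-\tfrac12(\operatorname{sgn}m+\operatorname{sgn}b).$$
Directly, the edge state $(1,-b)e^{-ky}$ crosses zero energy exactly when $mb>0$, with slope $-2b/(1+b^2)$.

**Dirichlet conditions.** Let $p$ be even, $n$ arbitrary, and $\sigma$ independent of $y$. Suppose $J\sigma+\sigma J>0$ away from the origin, for a constant Hermitian involution $J$. Then $\sigma$ is positive definite on $\ker(J-1)$ and negative definite on $\ker(J+1)$. So $f_J=P(\sigma)|_{\ker(J-1)}$ is a frame. For $L=\{w:w_j=0\text{ for }j<p/2\}$ we claim that
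$$\mathcal I=\operatorname{Ch}(h)-\operatorname{CS}(f_J).$$

Here $\hat L=L$, since $\Phi$ is lower triangular. A decaying solution of $\sigma(\omega,D_y)\psi=0$ with data in $L$ extends by zero to $H^{p/2}(\mathbb R)$. It satisfies $\int\operatorname{Re}\langle J\hat\psi,\sigma\hat\psi\rangle\,d\zeta=0$, so it vanishes. Thus $L$ is elliptic.

The same holds along the segment from $\sigma$ to $J|(\xi,\zeta)|^p$. By (4), $\beta-\operatorname{CS}(f_J)$ is a winding number, so it is constant along that segment. At its end $\operatorname{CS}(f_J)=0$. There $\beta=0$ as well, by Theorem A applied to $J(|D|^p+1)$, which has no spectrum in $(-1,1)$ and zero Chern integral. This proves the claim.
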